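\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=23mm]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{coroll}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construct}[defi]{Construction}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{rk}[defi]{Remark}
\newtheorem{nota}[defi]{Notation}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Al}{\mathcal{A}_\lambda}
\newcommand{\At}{\mathcal{A}_\tau}
\newcommand{\Dl}{\mathcal{D}_\lambda}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
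\newcommand{\cG}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Lali}{\mathbb{L}\mathrm{ali}}
\newcommand{\Fib}{\mathbb{F}\mathrm{ib}}
\newcommand{\TAlg}{T\text{-}\mathbb{A}\mathrm{lg}_c}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator*{\colim}{colim}

\title{Enhanced $\infty$-cosmoi and the limits of lax morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko has shown that several kinds of $(\infty,1)$-categories with structure admit certain limits of lax morphisms, and has called for a theory of enhanced $\infty$-cosmoi. We give three axioms for such a theory and prove that they characterise lax morphisms. Their presentable models are exactly the algebras and colax morphisms of accessible monads on presentable $(\infty,2)$-categories, and every model embeds in one of these after enlarging the universe. In particular, each such monad can be replaced by a colax-idempotent one. We then determine all weights whose limits lift to colax morphisms for every monad on every $(\infty,2)$-category, which gives the $(\infty,2)$-categorical form of the theorem of Lack and Shulman. Finally, we show that pullbacks of lax morphisms along structure-preserving Cartesian fibrations exist in all models, settling a case left open by Ko.
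\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ko}, Ko has extended a theorem of Riehl and Verity \cite{RV15} by proving that $(\infty,1)$-categories with limits, Cartesian fibrations, and left adjoints are closed under Eilenberg--Moore objects and \emph{rigged $n$-inserters}, although most arrows in these diagrams do not preserve the structure. The proofs pass through one example, the \emph{lalis}, that is, the left adjoints with invertible counit. The other structures are pullbacks of this one. That article ends with a limit which appeared not to come from lalis, and it proposes the development of a theory of enhanced $\infty$-cosmoi.

For ordinary $2$-categories there is a theory that covers all algebraic structures at once. Following Blackwell, Kelly, and Power \cite{BKP} and Lack \cite{Lack}, Lack and Shulman \cite{LS} classified the limits that lift to lax morphisms for every $2$-monad. They work with \emph{enhanced} $2$-categories, in which some of the \emph{loose} arrows are designated as \emph{tight}. Bourke \cite{Bourke} then characterised the forgetful functors from such categories of algebras to a given base. These results have recently been applied to enhanced sketches in \cite{Ko26}.

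This leaves three questions. Which enhanced $(\infty,2)$-categories consist of algebras and their lax morphisms? Which limits do they have? And how special is the example of lalis? We answer all three. Our tight arrows are the pseudo morphisms. As in \cite{Ko}, our loose arrows are colax, like the comparison $f(\lim x)\to\lim fx$. Reversing $2$-cells gives the dual of every statement, for lax morphisms.

We call an enhanced $(\infty,2)$-category an \emph{enhanced $\infty$-cosmos} when it has tight limits, every loose arrow $f\colon A\lto B$ has a comma object $f\downarrow B$, and every loose idempotent comonad splits with a coreflector that detects tight arrows (Definition~\ref{def:cosmos}). The last axiom is modelled on Day's reflection theorem \cite{Day}. The axioms mention neither a base nor a monad. Our main result recovers both, much as Giraud's theorem recovers a site.

\begin{introthm}[Theorem~\ref{thm:recognition}]
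For an enhanced $(\infty,2)$-category $\bA$, the following are equivalent.
\begin{enumerate}
\item $\bA$ is a presentable enhanced $\infty$-cosmos.
\item $\bA$ is equivalent to the enhanced $(\infty,2)$-category $\TAlg$ of algebras and colax morphisms of an accessible monad $T$ on a presentable $(\infty,2)$-category.
\item The same holds with $T$ a colax-idempotent monad on a presheaf $(\infty,2)$-category.
\item $\bA$ is a pullback of the lalis in a presentable $(\infty,2)$-category $\cL$ along a right adjoint $\V\to\cL^{\Delta^1}$, with $\V$ presentable.
\end{enumerate}
\end{introthm}

Hence the method of \cite{Ko} reaches every accessible algebraic structure. The implication from (2) to (3) carries out, for all accessible monads, Hermida's passage from coherent structures to universal properties \cite{Hermida}, which he obtained for a class of Cartesian $2$-monads. We do not know of a published counterpart of the equivalence between (1) and (2), even in dimension two.

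Without presentability, there is an embedding theorem in the style of Freyd and Mitchell.

\begin{introthm}[Theorem~\ref{thm:embedding}]
Let $\bA$ be a small enhanced $(\infty,2)$-category with finite tight limits and comma objects of loose arrows. Then $\bA$ embeds fully in some $\TAlg$ as in \textup{(2)}, preserving these limits, if and only if it satisfies the following law: if $k$ is tight and has a loose section, and $gk$ is tight, then $g$ is tight.
\end{introthm}

We next turn to limits. A weight is \emph{cellular} if it is built from the cells that represent products and rigged $n$-inserters. It is \emph{rigged} if it is a coreflective retract of a cellular weight, by an inclusion preserving tight elements, and its tight elements generate all its elements up to retracts.

\begin{introthm}[Theorem~\ref{thm:rigged}]
For a weight $W$, the following are equivalent.
\begin{enumerate}
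\item $W$ is rigged.
\item $W$-limits exist in all enhanced $\infty$-cosmoi and are preserved by all cosmological functors.
\item $W$-limits lift to $\TAlg$ for every monad $T$ on every $(\infty,2)$-category.
\item $W$-limits lift to the lalis between $(\infty,1)$-categories.
\end{enumerate}
\end{introthm}

This is the $(\infty,2)$-categorical form of the main theorem of \cite{LS}. It also shows that one example decides the question for all monads. Lastly, the exceptional limit of \cite[\S5]{Ko} does come from lalis: pullbacks of loose arrows along tight Cartesian fibrations exist in every enhanced $\infty$-cosmos (Theorem~\ref{thm:pullback}).

Several ideas in the proofs come from earlier work. The representation of a loose arrow by a tight span is Bourke's, and Theorem~\ref{thm:monadicity} is an $(\infty,2)$-categorical version of his monadicity theorem. Treating algebras as the representable objects among virtual ones follows \cite{Hermida,CS}. Universal elements are from Bourke and Lack \cite{BL}, and the cells are those of \cite{RV15,Ko}. Our definition of rigged weights adapts the coalgebra and surjectivity conditions of \cite{LS}. The lax idempotence of lax morphism classifiers is known in dimension two \cite{LS,Stepan}. Abell\'an and Blom \cite{AB} have developed lax-idempotent monads on $(\infty,2)$-categories, with a monadicity criterion close to Proposition~\ref{pro:idempotent}.

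The article is organised as follows. Section~\ref{sec:cosmoi} introduces the axioms and verifies them for lalis. Section~\ref{sec:algebras} constructs $\TAlg$ and proves the monadicity theorem. Section~\ref{sec:recognition} contains the recognition and embedding theorems, and Section~\ref{sec:rigged} classifies the weights that lift. Section~\ref{sec:pullbacks} treats pullbacks along Cartesian fibrations.

\section{Enhanced \texorpdfstring{$\infty$}{infinity}-cosmoi}\label{sec:cosmoi}

\subsection{Preliminaries on \texorpdfstring{$(\infty,2)$}{(infinity,2)}-category theory}

An $(\infty,2)$-category is an $\infty$-category enriched in $\infty$-categories, and $\Cat$ is the $(\infty,2)$-category of $\infty$-categories. All constructions are understood homotopy invariantly.

\begin{nota}
We write $\K(A,B)$ for a hom-$\infty$-category, $\Map(f,g)$ for a space of $2$-cells, and $\K_0$ for the underlying $\infty$-category. We put $\PP(\K)=\Fun(\K^\op,\Cat)$. Local smallness is not assumed, and presheaves on a large $\K$ take values in a larger universe. A \emph{limit} is a small weighted limit, and the words \emph{complete} and \emph{continuous} refer to these.
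\end{nota}

Besides the Yoneda lemma and Kan extensions, we use the following standard facts.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Conical limits and powers by $\Delta^1$ generate all limits. Call $\K$ \emph{presentable} if it has tensors and powers and $\K_0$ is presentable. A functor between presentable $(\infty,2)$-categories is a right adjoint if and only if it is continuous and accessible \cite{HeineW}. A pullback of presentable $(\infty,2)$-categories along right adjoints is presentable, and its projections are right adjoints \cite[Theorem 5.5.3.18]{HTT}. The algebras of an accessible monad on a presentable $\K$ form a presentable $(\infty,2)$-category \cite{HM}.

\item Let $S$ be an accessible endofunctor of a presentable $\K$. There is a regular cardinal $\kappa$ such that $\K_0$ is $\kappa$-compactly generated, and both $S$ and $\Delta^1\otimes-$ preserve $\kappa$-filtered colimits and $\kappa$-compact objects \cite[\S5.4.2]{HTT}. We say that $\kappa$ is \emph{adapted} to $S$. Writing $\K^\kappa$ for the $\kappa$-compact objects, the functor $\K\to\PP(\K^\kappa)$ then preserves $\kappa$-filtered colimits and is fully faithful.

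\item A right adjoint $U$ is monadic if and only if it is conservative and $U$-split simplicial objects have conical colimits preserved by $U$. Every algebra is the colimit of its bar resolution. A functor between monadic $(\infty,2)$-categories over $\K$ that commutes with the left adjoints is an equivalence. See \cite[\S4.7.3]{HA} and, for the enriched form, \cite{HeineM}.

\item An arrow in a pullback of $(\infty,2)$-categories has a left adjoint if its components do. This follows from the uniqueness of homotopy coherent adjunctions \cite{RV16}.
\end{enumerate}

\begin{defi}
A \emph{coreflection} is an adjunction $i\dashv r$ with invertible unit. We then call the domain of $i$ a \emph{coreflective retract} of its codomain. An \emph{idempotent comonad} is a $2$-cell $\theta\colon e\To 1_A$ such that $e\theta$ and $\theta e$ are invertible. It \emph{splits} if it is equivalent to the counit of a coreflection.
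\end{defi}

\begin{rk}\label{rk:coreflection}
If $ri\simeq1$, and $\theta\colon ir\To1$ has $r\theta$ and $\theta i$ invertible, then $i\dashv r$ is a coreflection with counit $\theta$; see \cite[Lemma 2.1.11]{RV22}. It follows that an idempotent comonad splits exactly when it has an inverter, which is then $i$. So splittings are unique, exist in complete $(\infty,2)$-categories, and are preserved by all functors.
\end{rk}

\subsection{Enhanced \texorpdfstring{$(\infty,2)$}{(infinity,2)}-categories, their limits, and the axioms}

\begin{defi}
An \emph{enhanced $(\infty,2)$-category} $\bA$ is an $(\infty,2)$-category $\Al$ with a class of \emph{tight} arrows, which contains the equivalences and is closed under composition and invertible $2$-cells. An \emph{enhanced functor} is a functor that preserves tight arrows. It is a \emph{full embedding} if it is fully faithful and also reflects tightness.
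\end{defi}

Arbitrary arrows are called \emph{loose} and written $A\lto B$. The tight ones form a locally full sub-$(\infty,2)$-category $j\colon\At\to\Al$. A plain $(\infty,2)$-category is regarded as enhanced with all arrows tight.

\begin{defi}
A \emph{weight} on a small enhanced $(\infty,2)$-category $\bD$ is a functor $W\colon\Dl\to\Cat$ with a class of \emph{tight elements} in each $W(d)$, closed under equivalence and under the action of tight arrows. A natural transformation of weights is \emph{tight} if it preserves tight elements.

The \emph{$W$-limit} of an enhanced functor $F\colon\bD\to\bA$ is a weighted limit $\{W,F\}$ in $\Al$ whose projections at tight elements are tight and jointly reflect tightness. It is a \emph{tight limit} if all arrows of $\bD$ and all elements of $W$ are tight.
\end{defi}

Thus a tight limit is a limit in $\At$ that is preserved by $j$.

\begin{nota}
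The comma object of $f\colon A\lto B$ is the universal object $f\downarrow B$ with projections $p_f$ to $A$ and $q_f$ to $B$ and a $2$-cell $\lambda_f\colon fp_f\To q_f$. The identity of $f$ defines $i_f\colon A\lto f\downarrow B$. Then $i_f\dashv p_f$ is a coreflection and $q_fi_f\simeq f$.
\end{nota}

\begin{defi}\label{def:cosmos}
An \emph{enhanced $\infty$-cosmos} is an enhanced $(\infty,2)$-category satisfying the following axioms.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item It has all tight limits.
\item Every loose arrow $f$ has a comma object, and $p_f$ and $q_f$ are tight and jointly reflect tightness.
\item Every idempotent comonad in $\Al$ splits. For every coreflection $i\dashv r$ in $\Al$, an arrow $g$ is tight if and only if $gr$ is tight.
\end{enumerate}
A \emph{cosmological functor} is an enhanced functor that preserves the limits in \textup{(C1)} and \textup{(C2)}.
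\end{defi}

\begin{rk}\label{rk:representable}
Taking $g=1$ in (C3) shows that $r$ is tight. By the Yoneda lemma and uniqueness of splittings, (C3) also implies that a coreflective retract of a representable presheaf on $\Al$ is representable.
\end{rk}

\begin{rk}\label{rk:inserter}
For $f\colon A\lto B$ and a tight $g\colon A\to B$, let $\Ins(f,g)$ be the tight pullback of $f\downarrow B\to A\times B$ along $(1,g)$. Its projection to $A$ is tight and reflects tightness. The lifts of $x\colon X\lto A$ along it form the space $\Map(fx,gx)$.
\end{rk}

\begin{lemma}\label{lem:cancel}
Let $k$ be a tight arrow in an enhanced $\infty$-cosmos.
\begin{enumerate}
\item If every $\Al(X,k)$ is conservative and $kf$ is tight, then $f$ is tight.
\item If $k$ has a loose section and $gk$ is tight, then $g$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an arrow with $kf$ tight. Then $k\lambda_f$ is a $2$-cell between tight arrows, so it has a tight inverter $u$. The arrow $u$ is fully faithful and $i_f$ factors through it. Hence $r=p_fu$ is the right adjoint of a coreflection, and $kfr\simeq kq_fu$.

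In case (1), $u$ is also the inverter of $\lambda_f$. So $r$ is an equivalence and $f\simeq q_fur^{-1}$ is tight. In case (2), take for $f$ a section of $k$. Then $gr\simeq gkq_fu$ is tight, and (C3) applies.
\end{proof}

\subsection{\texorpdfstring{$\Lali(\cL)$}{Lali(L)}}

Let $\cL$ be a complete $(\infty,2)$-category. We write $\Lali(\cL)$ for the full sub-$(\infty,2)$-category of $\cL^{\Delta^1}$ on the lalis, in which a square is tight if its mate is invertible.

\begin{defi}
Let $p\colon E\to B$ be an arrow of $\cL$. A generalised element $x\colon X\to E$ is \emph{universal} if $\Map(y,xu)\to\Map(py,pxu)$ is an equivalence for all $u\colon Y\to X$ and $y\colon Y\to E$.
\end{defi}

A universal element is terminal in its fibre, so the space of universal lifts of $b\colon X\to B$ is empty or contractible. A universal lift of $1_B$ is the same as a right adjoint with invertible counit. Therefore $p$ is a lali if and only if every $b$ has a universal lift, and a square between lalis is tight if and only if it preserves universal elements. When $\cL=\Cat$, it suffices to consider objects. Compare \cite[Proposition 5.5]{BL}.

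\begin{pro}\label{pro:lali}
$\Lali(\cL)$ is an enhanced $\infty$-cosmos, and its inclusion into $\cL^{\Delta^1}$ is cosmological.
\end{pro}

\begin{proof}
We perform each construction in $\cL^{\Delta^1}$ and find the universal elements of the result.

Let $p=\lim p_i$ be a conical limit of tight arrows. An element with universal components is universal, because spaces of $2$-cells are limits. Given $b=(b_i)$, the spaces of universal lifts of the $b_i$ form a diagram of contractible spaces, so $b$ has a lift with universal components. Thus $p$ is a lali. By uniqueness of universal lifts, an element is universal exactly when its components are. This says that the projections are tight and jointly reflect tightness.

Let $f\colon p\lto p'$. An element of the domain of $f\downarrow p'$ is a triple $(x,x',\phi\colon fx\To x')$, and
\[
\Map\bigl((y,y',\psi),(x,x',\phi)\bigr)\simeq\Map(y,x)\times_{\Map(fy,x')}\Map(y',x').
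\]
If $x$ and $x'$ are universal, then none of the three terms changes on passing to the base, so the triple is universal. Every triple in the base lifts to such a triple, as $\phi$ can be lifted by the universality of $x'$. As before, this proves (C2). The case $f=1$ gives powers by $\Delta^1$ and completes (C1).

Finally, let $i\dashv r$ exhibit $p'$ as a coreflective retract of a lali $p$. If $x$ is universal, then so is $rx$, since
\[
\Map(y,rxu)\simeq\Map(iy,xu)\simeq\Map(ip'y,pxu)\simeq\Map(p'y,p'rxu).
\]
Given $b$, a universal lift $x$ of $ib$ yields a universal lift $rx$ of $b$. Hence $p'$ is a lali, and its universal elements are exactly those equivalent to some $rx$ with $x$ universal. This proves (C3).
\end{proof}

\begin{nota}
For a functor $P\colon\V\to\cL^{\Delta^1}$, let $P^*\Lali(\cL)$ be the full sub-$(\infty,2)$-category of $\V$ on the objects sent to lalis. An arrow in it is tight if its image is.
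\end{nota}

\begin{coroll}\label{cor:pullback}
If $\V$ is complete and $P$ is continuous, then $P^*\Lali(\cL)$ is an enhanced $\infty$-cosmos and its inclusion into $\V$ is cosmological.
\end{coroll}

\begin{proof}
The three constructions exist in $\V$ and are preserved by $P$. Apply Proposition~\ref{pro:lali}.
\end{proof}

\begin{example}\label{eg:cart}
Objects with $J$-shaped limits, left adjoints, and Cartesian fibrations are such pullbacks \cite[\S4.3]{Ko}. So are the Cartesian fibrations over a fixed base $C$. Indeed, $p\colon E\to C$ is a Cartesian fibration exactly when $E^{\Delta^1}\to C\downarrow p$ is a lali, and Cartesian functors correspond to tight squares \cite[Theorems 5.2.8 and 5.3.4]{RV22}. This arrow depends continuously on $p$ if we regard it as an arrow of the slice over $C^{\Delta^1}$. Passing to the slice does not affect lalis or tight squares.
\end{example}

\begin{rk}
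An $\infty$-cosmos $\K$ in the sense of \cite{RV22} presents a complete $(\infty,2)$-category $\cL$. Its isofibrations present $\cL^{\Delta^1}$, and the enhanced simplicial category of lali-isofibrations of \cite{Ko} presents $\Lali(\cL)$. Our axioms are invariant under equivalence, so they involve no choice of isofibrations.
\end{rk}

\section{Algebras and their colax morphisms}\label{sec:algebras}

\subsection{From \texorpdfstring{$\Lali(\cL)$}{Lali(L)} to algebras for a monad}

An algebra is a presheaf on the free algebras, and a colax morphism is a transformation of such presheaves that is natural only up to $2$-cells. We encode these transformations by fibrations.

\begin{nota}
For an $(\infty,2)$-category $\cB$, let $\Loc(\cB)$ be the $(\infty,2)$-category of functors $E\to\cB$ that induce left fibrations on hom-$\infty$-categories, with functors and natural transformations over $\cB$. Such a functor is a \emph{fibration} if $E_0\to\cB_0$ is a Cartesian fibration. Since equivalences of left fibrations are detected on fibres, the Cartesian arrows of $E_0$ are then Cartesian in $E$. We write $\Fib(\cB)$ for the full sub-$(\infty,2)$-category of fibrations, where the tight arrows are those that preserve Cartesian arrows.
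\end{nota}

We use the following results, in their contravariant form.

\begin{theorem}[{\cite{Nuiten}, \cite[Theorems A and B]{AGH}}]\label{thm:straightening}
There is an equivalence $\Un\colon\PP(\cB)\simeq\Fib(\cB)_\tau$, natural in $\cB$. The loose arrows of $\Fib(\cB)$ correspond to the transformations $H$ with coherent $2$-cells $Hk^*\To k^*H$. A tight arrow whose functors on fibres have left adjoints has a left adjoint in $\Loc(\cB)$.
\end{theorem}

\begin{lemma}\label{lem:loc}
$\Loc(\cB)$ is complete, and base change is continuous. There is a continuous functor $\Lambda$ on $\Loc(\cB)$ with $\Fib(\cB)=\Lambda^*\Lali(\cL)$, where $\cL=\Cat_{/\cB_0^{\Delta^1}}$. In particular, $\Un\colon\PP(\cB)\to\Loc(\cB)$ is continuous. Over small bases, $\Loc(\cB)$ is presentable, and $\Lambda$ and base change are right adjoints.
\end{lemma}

\begin{proof}
Left fibrations over a fixed base are closed under limits. So $\Loc(\cB)$ is closed under conical limits in the slice over $\cB$. The power of $E$ by $\Delta^1$ in the slice has hom-$\infty$-categories $E(x,x')\times_{E(x,y')}E(y,y')$, so it also lies in $\Loc(\cB)$. Base change between slices is continuous. For $\Lambda$, compose the continuous functor $E\mapsto E_0$ with the functor of Example~\ref{eg:cart}. Corollary~\ref{cor:pullback} then shows that $\Un$ is continuous.

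If $\cB$ is small, then $\Loc(\cB)$ is defined by orthogonality to a set of maps, namely the inclusions of the source arrow into the walking $2$-cell, over $\cB$. So it is presentable. The functors in question preserve filtered colimits, and (P1) applies.
\end{proof}

\begin{construct}\label{con:alg}
Let $T$ be a monad on $\K$, with free algebra functor $F\colon\K\to\Alg(T)$. Put $\cG=\K$. Let $\cB\subseteq\Alg(T)$ be the full image of $\cG$ under $F$, and write $\varphi\colon\cG\to\cB$. Define the $(\infty,2)$-category of \emph{virtual algebras} by
\[
\V=\K\times_{\Loc(\cG)}\Loc(\cB),
\]
using $\K\to\PP(\cG)\to\Loc(\cG)$ and $\varphi^*$. Let $\TAlg\subseteq\V$ consist of the pairs $(A,E)$ in which $E$ is a fibration. An arrow is tight if its second component is. The first projection is written $U$, and the loose arrows are called \emph{colax morphisms}.

When $\K$ is presentable and $T$ is accessible, we may instead take $\cG=\K^\kappa$, with $\kappa$ adapted to $T$. We denote the result by $\TAlg^\kappa$.
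\end{construct}

For an algebra $(A,a)$, the fibre of $E$ over $FX$ is $\K(X,A)$, and there is a Cartesian arrow from $a$ to $1_A$ over $FTA\to FA$. A colax morphism to $(B,b)$ with underlying arrow $f$ sends it to the familiar $2$-cell $fa\To b\cdot Tf$.

\begin{pro}\label{pro:alg}
The following hold for $\TAlg$ and for $\TAlg^\kappa$.
\begin{enumerate}
\item The tight part is equivalent to $\Alg(T)$ over $\K$.
\item A tight arrow $p$ has a loose left adjoint whenever $Up$ has a left adjoint.
\item If $\K$ is complete, it is an enhanced $\infty$-cosmos and $U$ is cosmological.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Write $\nu\colon\K\to\PP(\cG)$ and $\nu'\colon\Alg(T)\to\PP(\cB)$ for the restricted Yoneda functors. The tight part is the full sub-$(\infty,2)$-category $\mathcal M\subseteq\PP(\cB)$ of presheaves whose restriction lies in the image of $\nu$. The canonical map $\varphi_!\nu X\to\nu'FX$ is invertible for $X\in\cG$. In the accessible case both sides preserve $\kappa$-filtered colimits, because $(\nu'FX)(FG)\simeq\K(G,TX)$. So the map is invertible for all $X$. Hence $\mathcal M\to\K$ has the left adjoint $\nu'F$. Restriction along the essentially surjective $\varphi$ is conservative and preserves colimits. Therefore $\mathcal M\to\K$ is monadic, and $\nu'\colon\Alg(T)\to\mathcal M$ is an equivalence by (P3).

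(2) The second component of $p$ acts on fibres by the functors $\K(G,Up)$, so it has a left adjoint by Theorem~\ref{thm:straightening}. Now use (P4).

(3) By Lemma~\ref{lem:loc}, $\V$ is a pullback of complete $(\infty,2)$-categories along continuous functors. So it is complete and its projections are continuous. Apply Corollary~\ref{cor:pullback} to the composite of $\V\to\Loc(\cB)$ with $\Lambda$.
\end{proof}

\begin{rk}\label{rk:incomplete}
For arbitrary $\K$, replace the factor $\K$ of $\V$ by $\PP(\K)$. The proof of (3) gives an enhanced $\infty$-cosmos with a cosmological functor to $\PP(\K)$, and $\TAlg$ is the full preimage of the representables.
\end{rk}

\subsection{Monadicity}

We now show that Construction~\ref{con:alg} is determined by the properties just proved.

\begin{lemma}\label{lem:kan}
Let $\bA$ satisfy \textup{(C2)}, and let $U\colon\Al\to\K$ preserve these comma objects. Suppose that $Uj$ has a left adjoint $F$ with unit $\eta$. For $g\colon FX\lto A$ and a tight $h\colon FX\to A$, the map
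\[
\Map(g,h)\to\Map(Ug\cdot\eta_X,\,Uh\cdot\eta_X)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The domain is the fibre of $\At(FX,g\downarrow A)\to\At(FX,FX)\times\At(FX,A)$ over $(1,h)$. By adjunction, it is the fibre of $\K(X,Ug\downarrow UA)\to\K(X,UFX)\times\K(X,UA)$ over $(\eta_X,Uh\cdot\eta_X)$, which is the codomain.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\bA$ and $\bB$ satisfy \textup{(C2)}, and let $H\colon\bA\to\bB$ be an enhanced functor that preserves these comma objects and is an equivalence on tight parts. Suppose that a tight $p$ has a loose left adjoint whenever $Hp$ does. Then $H$ is an equivalence.
\end{lemma}

\begin{proof}
For $f\colon A\lto B$ and a tight $h\colon A\to B$, the space $\Map(f,h)$ is the fibre of $\At(A,f\downarrow B)\to\At(A,A)\times\At(A,B)$ over $(1,h)$. So $H$ induces an equivalence on it. For arbitrary $g\colon A\lto B$, the adjunction $i_g\dashv p_g$ gives
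\[
\Map(f,g)\simeq\Map(f,q_gi_g)\simeq\Map(fp_g,q_g),
\]
compatibly with $H$. As $q_g$ is tight, $H$ is locally fully faithful.

Given $g\colon HA\lto HB$, choose tight arrows with $Hp\simeq p_g$ and $Hq\simeq q_g$. Then $p$ has a left adjoint $i$, and $Hi\simeq i_g$. Thus $g\simeq H(qi)$, and $H$ is an equivalence on loose parts as well.
\end{proof}

\begin{theorem}\label{thm:monadicity}
Let $\K$ be complete, and let $U\colon\Al\to\K$ be a functor such that $Uj$ is monadic, with monad $T$. The equivalence $\At\simeq\Alg(T)$ extends to an equivalence $\bA\simeq\TAlg$ over $\K$ if and only if
\begin{enumerate}
\item $\bA$ satisfies \textup{(C2)} and $U$ preserves these comma objects, and
\item a tight arrow $p$ has a loose left adjoint whenever $Up$ has a left adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{pro:alg}. For sufficiency, regard $\cB$ as contained in $\At$, and consider the inclusion of fibrations over $\cB$
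\[
m_A\colon E_A=\Un\At(-,A)\longrightarrow\widehat E_A=\Un\Al(-,A).
\]
Here $\widehat E$ is a functor on $\Al$, whereas $E$ and $m$ are so far functorial only on $\At$. The assignment $g\mapsto Ug\cdot\eta$ defines
\[
\rho_A\colon\varphi^*\widehat E_A\to\Un\K(-,UA),
\]
naturally on $\Al$, and $\rho_A\cdot\varphi^*m_A$ is an equivalence. By Lemma~\ref{lem:kan}, $m_A$ has a left adjoint on each fibre, which this equivalence identifies with $\rho_A$. By Theorem~\ref{thm:straightening}, $m_A$ has a left adjoint $\ell_A$ in $\Loc(\cB)$, with invertible counit. Consequently, precomposition with $\ell_A$ is fully faithful, and its image consists of the functors that invert the unit $1\To m_A\ell_A$.

For $f\colon A\lto B$, the functor $\ell_B\widehat E_f$ inverts this unit. Indeed, this can be checked on fibres, where it follows from the naturality of $\rho$. Now consider the full sub-$(\infty,2)$-category of $\Al\times_{\Loc(\cB)}\Loc(\cB)^{\Delta^1}$ on the pairs $(A,\ell_A)$. Its hom-$\infty$-categories are
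\[
\Al(A,B)\times_{\Hom(\widehat E_A,E_B)}\Hom(E_A,E_B)\simeq\Al(A,B).
\]
So its projection to $\Al$ is an equivalence. An inverse gives a functor $E'\colon\Al\to\Loc(\cB)$ with $E'_A=E_A$, and makes $\ell\colon\widehat E\to E'$ natural. On $\At$, the composite $\ell m\colon E\to E'$ is a natural equivalence.

The same argument applies over $\K$ to the arrows $\varphi^*\ell_A$. Each $\rho_A$ is equivalent to $\varphi^*\ell_A$ under $\varphi^*\widehat E_A$. Hence $\rho$ and $\varphi^*\ell$ are two sections of the resulting equivalence. This gives a natural equivalence $\varphi^*E'\simeq\Un\K(-,U-)$ under $\varphi^*\widehat E$.

We obtain a functor $H=(U,E')\colon\Al\to\V$ over $\K$, which restricts on $\At$ to the equivalence of Proposition~\ref{pro:alg}(1). The comparison $H(f\downarrow B)\to Hf\downarrow HB$ is tight and becomes invertible in $\K$, so it is invertible. Lemma~\ref{lem:comparison} completes the proof.
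\end{proof}

In particular, $\TAlg^\kappa\simeq\TAlg$. Following \cite{KL}, we call $T$ \emph{colax-idempotent} if $U\colon\TAlg\to\K$ is fully faithful on loose arrows. For such monads, axiom (C3) makes monadicity automatic.

\begin{pro}\label{pro:idempotent}
Let $\bA$ be an enhanced $\infty$-cosmos and $\K$ a complete $(\infty,2)$-category. Let $N\colon\Al\to\K$ be fully faithful and preserve the comma objects of \textup{(C2)}. If $Nj$ has a left adjoint $F$, then it is monadic, its monad $T$ is colax-idempotent, and $\bA\simeq\TAlg$ over $\K$.
\end{pro}

\begin{proof}
Identify $\Al$ with its essential image, so that $\At$ is a locally full sub-$(\infty,2)$-category of $\K$. Let $(X,a)$ be a $T$-algebra. Lemma~\ref{lem:kan} gives a $2$-cell $\delta\colon\eta_{TX}\To T\eta_X$ with $\delta\eta_X$ invertible. The $2$-cell $\mu_X\delta$ joins two arrows equivalent to $1_{TX}$. These are tight and its restriction along $\eta_X$ is invertible, so $\mu_X\delta$ is invertible. Put
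\[
\theta=Ta\cdot\delta\colon\eta_Xa\To1_{TX}.
\]
Then $\theta\eta_X$ and $a\theta\simeq a\mu_X\delta$ are invertible. By Remark~\ref{rk:coreflection}, $\eta_X\dashv a$ is a coreflection. By (C3) and uniqueness of splittings, $X$ lies in $\bA$, the arrow $a$ is tight, and $g\colon X\lto A$ is tight exactly when $ga$ is.

The augmented bar construction $T^{\bullet+1}X\to X$ therefore lies in $\At$. It is split in $\K$, so $\K(X,A)\simeq\lim\K(T^{\bullet+1}X,A)$. By the last sentence of the previous paragraph, this restricts to
\[
\At(X,A)\simeq\lim\At(T^{\bullet+1}X,A).
\]
The comparison functor $\Phi\colon\At\to\Alg(T)$ is fully faithful on arrows out of free objects. So it sends $T^{\bullet+1}X$ to the bar resolution of $(X,a)$. It sends the augmentation to a colimit cocone, since that cocone is split in $\K$. Thus $\Phi X\simeq(X,a)$, and the displayed formula shows that $\Phi$ is fully faithful on arrows out of $X$. Every object $X$ of $\bA$ arises in this way from the algebra $\Phi X$. Hence $\Phi$ is an equivalence.

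Condition (2) of Theorem~\ref{thm:monadicity} holds because $N$ is fully faithful, and the remaining claims follow.
\end{proof}

\section{Recognition results for algebras and their colax morphisms}\label{sec:recognition}

\subsection{Presentable enhanced \texorpdfstring{$\infty$}{infinity}-cosmoi}

\begin{defi}
An enhanced $\infty$-cosmos $\bA$ is \emph{presentable} if $\At$ is presentable and $j\colon\At\to\Al$ has a left adjoint $Q$ such that $Qj$ is accessible.
\end{defi}

\begin{lemma}\label{lem:freelali}
Let $\cL$ be presentable. Then $\Lali(\cL)\simeq\TAlg$ over $\cL^{\Delta^1}$, for an accessible colax-idempotent monad $T$. If $\V$ is presentable and $P\colon\V\to\cL^{\Delta^1}$ is a right adjoint, then $\bA=P^*\Lali(\cL)$ is a presentable enhanced $\infty$-cosmos and $\At\to\V$ is a right adjoint.
\end{lemma}

\begin{proof}
For $p\colon E\to B$, let $C$ be the universal object with arrows $e\colon E\to C$ and $s\colon B\to C$ and a $2$-cell $e\To sp$. The identity of $p$ induces $\pi\colon C\to B$. By the dual of the adjunction $i_f\dashv p_f$, this is a lali with right adjoint $s$.

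Let $(e',b)\colon p\to p'$ be a square into a lali. To extend it to a square $\pi\to p'$ is to give a lift $s'$ of $b$ and a $2$-cell $e'\To s'p$ over the given equivalence $p'e'\simeq bp$. The extension is tight exactly when $s'$ is universal, so the space of tight extensions is contractible. Thus $p\mapsto\pi$ is left adjoint to $\Lali(\cL)_\tau\to\cL^{\Delta^1}$. The adjunction is enriched because the right adjoint preserves powers. Its monad is defined by colimits, so it is accessible. Proposition~\ref{pro:idempotent} proves the first claim, and $\Lali(\cL)_\tau$ is presentable by (P1).

Again by (P1), $\At=\V\times_{\cL^{\Delta^1}}\Lali(\cL)_\tau$ is presentable, and its projection to $\V$ is accessible and has a left adjoint. The restriction of that left adjoint to $\Al\subseteq\V$ is the required $Q$.
\end{proof}

\begin{theorem}\label{thm:recognition}
For an enhanced $(\infty,2)$-category $\bA$, the following are equivalent.
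\begin{enumerate}
\item $\bA$ is a presentable enhanced $\infty$-cosmos.
\item $\bA\simeq\TAlg$ for an accessible monad $T$ on a presentable $(\infty,2)$-category.
\item $\bA\simeq\TAlg$ for an accessible colax-idempotent monad $T$ on $\PP(\cC)$, with $\cC$ small.
\item $\bA\simeq P^*\Lali(\cL)$ for a right adjoint $P\colon\V\to\cL^{\Delta^1}$, with $\V$ and $\cL$ presentable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\To$(3). Choose $\kappa$ adapted to $Qj$. Let $\cC\subseteq\Al$ be the full sub-$(\infty,2)$-category on the $\kappa$-compact objects of $\At$. It is small, because $\Al(A,B)\simeq\At(QA,B)$. Consider
\[
N\colon\Al\to\PP(\cC),\qquad NA(C)=\Al(C,A)\simeq\At(QC,A).
\]
This functor preserves all limits that exist in $\Al$. Each $QC$ is $\kappa$-compact, so $Nj$ preserves $\kappa$-filtered colimits. By (P1), $Nj$ has a left adjoint, and the induced monad is accessible.

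Write an object $A$ as a $\kappa$-filtered colimit in $\At$ of objects $C_i$ of $\cC$. Both $Qj$ and $Nj$ preserve this colimit, so
\[
\Al(A,B)\simeq\At(QA,B)\simeq\lim_i\Al(C_i,B)\simeq\lim_i\PP(\cC)(NC_i,NB)\simeq\PP(\cC)(NA,NB).
\]
Thus $N$ is fully faithful, and Proposition~\ref{pro:idempotent} gives (3).

(3)$\To$(2) is immediate.

(2)$\To$(4). By Theorem~\ref{thm:monadicity} we may use $\TAlg^\kappa$, for which $\cG$ and $\cB$ are small. Lemmas~\ref{lem:loc} and~\ref{lem:freelali} show that $\Un\colon\PP(\cG)\to\Loc(\cG)$ is a right adjoint. So are $\K\to\PP(\cG)$ and $\varphi^*$. Therefore the virtual algebras form a presentable $(\infty,2)$-category $\V$, and $\V\to\Loc(\cB)$ is a right adjoint. Its composite with $\Lambda$ is the required $P$.

(4)$\To$(1) is Lemma~\ref{lem:freelali}.
\end{proof}

\begin{coroll}
Every accessible monad on a presentable $(\infty,2)$-category has colax morphism classifiers. It has the same algebras, pseudo morphisms, and colax morphisms as an accessible colax-idempotent monad on a presheaf $(\infty,2)$-category. \qed
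\end{coroll}

\subsection{The embedding theorem}

Without presentability, the classifier $QX$ need not exist. It does exist as a pro-object, and this is enough.

\begin{theorem}\label{thm:embedding}
Let $\kappa$ be an infinite regular cardinal. Let $\bA$ be a small enhanced $(\infty,2)$-category that has $\kappa$-small conical tight limits and satisfies \textup{(C2)}. The following are equivalent.
\begin{enumerate}
\item If $k$ is tight and has a loose section, and $gk$ is tight, then $g$ is tight.
\item There is a full embedding of $\bA$ in a presentable enhanced $\infty$-cosmos that preserves these limits and comma objects.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cancel} shows that (2) implies (1). For the converse, fix an object $X$. Let $M_X$ be the functor from $(\At)_0$ to spaces that sends $Z$ to the core of $\Al(X,Z)$, and let $I_X$ be its category of elements. Its objects are the loose arrows $z\colon X\lto Z$, and its morphisms are the tight arrows under $X$. Since $M_X$ preserves $\kappa$-small limits, $I_X^\op$ is $\kappa$-filtered. In $\Fun(\Al,\Cat)$, define
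\[
\rho_X\colon R_X=\colim_{(Z,z)\in I_X^\op}\Al(Z,-)\longrightarrow\Al(X,-),\qquad[z,g]\mapsto gz.
\]

We claim that $[y,h]\in R_X(A)$ is universal when $h\colon Y\to A$ is tight. By filteredness, we may assume that the object it is compared with has the form $[y,g]$. Then
\[
\Map([y,g],[y,h])\simeq\colim_{k\colon(Z,z)\to(Y,y)}\Map(gk,hk).
\]
By Remark~\ref{rk:inserter}, $\Map(gk,hk)$ is the space of tight lifts of $k$ along $\Ins(g,h)\to Y$. Now $M_X$ is the colimit of the corepresentable functors of its elements, and filtered colimits commute with fibres. So the displayed colimit is the fibre of $M_X(\Ins(g,h))\to M_X(Y)$ over $y$. This is $\Map(gy,hy)$, which proves the claim.

Each $f\colon X\lto A$ has the universal lift $[f,1_A]$. Hence $\rho_X(A)$ is a lali, whose universal elements are those equivalent to some $[y,h]$ with $h$ tight. Tight arrows preserve these elements.

Conversely, suppose that $g\colon A\lto B$ preserves them for $X=A$. Then $[1_A,g]$ is universal, so it is equivalent to some $[y,h]$ with $h$ tight. This equivalence holds at some stage of the filtered colimit. That stage is a tight arrow $k\colon Z\to A$ with a loose section, for which $gk$ is tight. By (1), $g$ is tight.

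Let $\cC\subseteq\Fun(\Al,\Cat)$ be the full sub-$(\infty,2)$-category on the functors $\Al(X,-)$ and $R_X$. Put $\V=\Fun(\cC,\Cat)$ and $\cL=\prod_X\Cat$. Evaluation at the arrows $\rho_X$ is a right adjoint $P\colon\V\to\cL^{\Delta^1}$, so $P^*\Lali(\cL)$ is a presentable enhanced $\infty$-cosmos. Define $H\colon\Al\to\V$ by $HA(R)=R(A)$. This is a composite of two Yoneda embeddings, so it is fully faithful. We have shown that it lands in $P^*\Lali(\cL)$ and that it preserves and reflects tightness. Finally, every $R\in\cC$ is a $\kappa$-filtered colimit of corepresentables, so it preserves $\kappa$-small conical limits and comma objects. Hence so does $H$.
\end{proof}

\begin{coroll}
After enlarging the universe, every enhanced $\infty$-cosmos has a cosmological full embedding in $\TAlg$, for an accessible colax-idempotent monad $T$ on a presheaf $(\infty,2)$-category.
\end{coroll}

\begin{proof}
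Take for $\kappa$ the size of the original universe. Apply Lemma~\ref{lem:cancel} and Theorems~\ref{thm:embedding} and~\ref{thm:recognition}.
\end{proof}

\section{Completeness results for enhanced \texorpdfstring{$\infty$}{infinity}-cosmoi}\label{sec:rigged}

\subsection{Rigged \texorpdfstring{$n$}{n}-inserters and cellular weights}

\begin{nota}
For a space $S$, let $\Sigma S$ be the pushout of $S\times\Delta^1\leftarrow S\times\partial\Delta^1\to\partial\Delta^1$ in $\Cat$. A functor out of $\Sigma S$ consists of objects $x$ and $t$ and a map $S\to\Map(x,t)$. The projection $S\to*$ induces $\Sigma S\to\Delta^1$. We put $S^{-1}=\emptyset$.
\end{nota}

\begin{lemma}\label{lem:ninserter}
In an enhanced $\infty$-cosmos, let $D\colon A\lto B^{\Sigma S}$ have a tight component at the vertex $1$. The pullback of $B^{\Delta^1}\to B^{\Sigma S}$ along $D$ exists and is preserved by cosmological functors. Its projection to $A$ is tight and reflects tightness.
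\end{lemma}

\begin{proof}
Let $f$ and $g$ be the components of $D$ at $0$ and $1$. Put $I=\Ins(f,g)$ and $I_S=I^S\times_{A^S}A$. These are the pullbacks of $B^{\Delta^1}$ and $B^{\Sigma S}$ along $(f,g)\colon A\lto B\times B$. Their projections to $A$ are tight and reflect tightness. The arrow $D$ corresponds to a section of $I_S\to A$, which is therefore tight. The required object is the tight pullback $A\times_{I_S}I$, and all claims follow.
\end{proof}

\begin{rk}\label{rk:cells}
For $S=S^{n-2}$ with $n\geq1$, these are the terminally rigged $n$-inserters of \cite{Ko}. Indeed, the rigidifications of $\partial\Delta^n$ and $\Delta^n$ differ only in the mapping space from $0$ to $n$, where they give an $(n-1)$-cube and its boundary. So $\partial\Delta^n\to\Delta^n$ is a pushout of $\Sigma S^{n-2}\to\Delta^1$. Conversely, collapsing the face opposite to $n$ turns the former map into the latter.
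\end{rk}

\begin{defi}
Let $V$ be a weight on $\bD$. To \emph{attach a $0$-cell} is to form $V\sqcup\Dl(d,-)$, with $1_d$ tight. To \emph{attach an $n$-cell}, for $n\geq1$, is to push out
\[
\Sigma S^{n-2}\times\Dl(d,-)\to\Delta^1\times\Dl(d,-)
\]
along a functor $\Sigma S^{n-2}\to V(d)$ that sends $1$ to a tight element. A weight is \emph{cellular} if it is obtained from the empty weight by a transfinite sequence of attachments. Its tight elements are the smallest admissible class containing the images of the elements $1_d$ of its $0$-cells.
\end{defi}

\begin{pro}\label{pro:cellular}
Limits with cellular weights exist in every enhanced $\infty$-cosmos and are preserved by cosmological functors.
\end{pro}

\begin{proof}
We use induction on the attachments, since $\{-,F\}$ turns colimits of weights into limits. A $0$-cell contributes a tight product with $Fd$. An $n$-cell contributes a pullback as in Lemma~\ref{lem:ninserter}, with $A=\{V,F\}$ and $B=Fd$. At a limit ordinal we take the tight limit of the resulting tower. Each step retains the property that the projections at tight elements are tight and jointly reflect tightness.
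\end{proof}

\begin{lemma}\label{lem:resolution}
For every weight $W$, there are a cellular weight $V$ and a natural transformation $q\colon V\to W$ such that each $q_d$ is a lali whose universal elements are exactly the tight elements of $V(d)$.
\end{lemma}

\begin{proof}
Let $V_0$ have one $0$-cell for each equivalence class of elements of $W$, and map it to that element. Given $q\colon V_k\to W$, form $V_{k+1}$ by attaching a cell for each homotopy class of the following data: an element $x\in V_k(d)$, a tight $t\in V_k(d)$, a map $S^{n-2}\to\Map(x,t)$ with $n\geq1$, and a factorisation through a point of its composite to $\Map(qx,qt)$. The factorisations extend $q$ to $V_{k+1}$. Put $V=\colim_kV_k$.

Mapping spaces commute with this colimit, and spheres are compact. So for tight $t$, every fibre of $\Map(x,t)\to\Map(qx,qt)$ is non-empty and has trivial homotopy groups. Thus tight elements are universal. Every element of $W$ has a tight lift, by the choice of $V_0$. Uniqueness of universal lifts completes the proof.
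\end{proof}

We call $q$ a \emph{resolution} of $W$. It need not be tight. Since tight arrows of $\bD$ preserve the tight elements of $V$, it defines an enhanced functor $\bD\to\Lali(\Cat)$.

\subsection{Rigged weights}

\begin{defi}
A weight $W$ is \emph{rigged} if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item There are a cellular weight $V$ and a coreflection $s\dashv q$ in $\Fun(\Dl,\Cat)$ with $s\colon W\to V$ tight.
\item Every $x\in W(d)$ is a retract of $ft$, for some tight $t\in W(c)$ and some $f\colon c\lto d$.
\end{enumerate}
\end{defi}

We say that $W$-limits \emph{lift} along $U\colon\bA\to\K$ if, for every enhanced functor $F\colon\bD\to\bA$ such that $\{W,UF\}$ exists in $\K$, the $W$-limit of $F$ exists and is preserved by $U$.

\begin{theorem}\label{thm:rigged}
For a weight $W$, the following are equivalent.
\begin{enumerate}
\item $W$ is rigged.
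\item $W$-limits exist in all enhanced $\infty$-cosmoi and are preserved by all cosmological functors.
\item $W$-limits lift along $\TAlg\to\K$, for every monad $T$ on every $(\infty,2)$-category $\K$.
\item $W$-limits lift along $\Lali(\Cat)\to\Cat^{\Delta^1}$.
\end{enumerate}
In this case, any resolution of $W$ can serve as $q$ in \textup{(R1)}.
\end{theorem}

\begin{proof}
(1)$\To$(2). Let $F\colon\bD\to\bA$ be a diagram in an enhanced $\infty$-cosmos. By Proposition~\ref{pro:cellular}, $M=\{V,F\}$ exists. Precomposition gives a coreflection $q^*\dashv s^*$, which exhibits the presheaf $\Nat(W,\Al(-,F))$ as a coreflective retract of $\Al(-,M)$. By Remark~\ref{rk:representable}, it is represented by an object $L$, and $s^*$ by a coreflector $r\colon M\to L$.

The projections satisfy $\pi_tr\simeq\pi_{st}$. If $t$ is tight, then so is $st$, and hence so is $\pi_t$ by (C3). These projections define a tight arrow $k$ from $L$ to a product. Consider a $2$-cell into $L$ that $k$ inverts. Its components at tight elements $t$ are invertible, hence so are those at all elements $ft$, and at their retracts. By (R2) the $2$-cell is invertible. So $k$ reflects tightness by Lemma~\ref{lem:cancel}(1), and $L$ is the $W$-limit of $F$. A cosmological functor preserves $M$, the idempotent comonad induced by $sq\To1$, and its splitting. It therefore preserves $L$.

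(2)$\To$(3). Form the limit in the enhanced $\infty$-cosmos of Remark~\ref{rk:incomplete}. Its image in $\PP(\K)$ is represented by $\{W,UF\}$, so it lies in $\TAlg$.

(3)$\To$(4) follows from Lemma~\ref{lem:freelali}.

(4)$\To$(1). A loose arrow from the lali $1\to1$ is an object of the domain of its target, and it is tight exactly when that object is universal. So an object in a limit in $\Lali(\Cat)$ is universal if and only if its projections at tight elements are universal.

Let $q\colon V\to W$ be a resolution, regarded as a diagram in $\Lali(\Cat)$. By (4), its $W$-limit is the lali $\Nat(W,V)\to\Nat(W,W)$. Let $s$ be a universal lift of $1_W$. For tight $t$, the element $st$ is universal, so $s$ is tight.

By Propositions~\ref{pro:lali} and~\ref{pro:cellular}, the $V$-limit of the same diagram is $\Nat(V,V)\to\Nat(V,W)$. The object $1_V$ is universal, since the tight elements of $V$ are. Hence the equivalence $qsq\simeq q$ lifts to a $2$-cell $\theta\colon sq\To1_V$, and $q\theta$ is invertible. The $2$-cell $\theta s\colon sqs\To s$ joins two universal objects of $\Nat(W,V)$ and lies over an equivalence, so it is invertible too. Remark~\ref{rk:coreflection} now gives (R1), and also the last claim of the theorem.

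For (R2), let $G\colon\Dl\to\Cat$ be any functor. The codomain projections $G^{\Delta^1}\to G$ form a diagram of lalis and tight squares, whose universal elements are the equivalences. Its $W$-limit is the codomain projection of $\{W,G\}$. Therefore an arrow of $\{W,G\}$ is invertible as soon as its components at tight elements are.

Fix $d$ and a small category $\mathcal X$, and take $G=\Fun(\Dl(-,d),\mathcal X)$. Then $\{W,G\}\simeq\Fun(W(d),\mathcal X)$. We conclude that a natural transformation between functors $W(d)\to\mathcal X$ is invertible if it is invertible at every $ft$ with $t$ tight. Given $x\in W(d)$, let $\mathcal X$ be a sufficiently large category of sets. Consider the inclusion into $\pi_0\Map(x,-)$ of the subfunctor of maps that factor through some $ft$. It is invertible at every $ft$, and hence at $x$. So $1_x$ factors through some $ft$, which is (R2).
\end{proof}

\begin{coroll}
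For every monad $T$ on an $(\infty,2)$-category, terminally rigged $n$-inserters and Eilenberg--Moore objects of loose monads lift to $\TAlg$. The forgetful arrow of such an Eilenberg--Moore object is tight and reflects tightness.
\end{coroll}

\begin{proof}
The weights are cellular, by Remark~\ref{rk:cells} and the cell decomposition in \cite[\S5]{RV15} and \cite[Lemma 3.3.1]{Ko}.
\end{proof}

\begin{rk}
The base may itself be enhanced, as in \cite{LS}. Suppose that $T$ preserves tight arrows and has tight unit and multiplication. Restrict to algebras with tight structure map, and call a morphism tight if it is pseudo and its underlying arrow is tight. Rigged limits still lift. The structure map $a_L$ of the limit is tight because each $\pi_ta_L\simeq a\cdot T\pi_t$ is, and the projections $\pi_t$ jointly reflect both parts of the tightness condition.
\end{rk}

Cellular weights do not exhaust the rigged ones, even up to retracts.

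\begin{example}
Let $\bD$ be the category generated by a tight $k\colon a\to b$ and a loose $f\colon b\lto a$ with $fk=1$, where only $k$ and the identities are tight. Let $W=\Dl(a,-)$, with $k$ as its only tight element. It is rigged: the identity is a tight map to a $0$-cell, and $1_a=fk$.

Suppose that $W$ were a retract of a cellular $V$ by tight maps. Then $V(a)$ has no tight elements, so all cells of $V$ are attached at $b$. Let $E(a)=\{0\}$ and $E(b)=\Delta^1$, with $k$ the inclusion. As $1$ is terminal in $E(b)$, induction on cells gives a map $V\to E$ that sends tight elements to $1$. The composite $W\to E$ would send $k=k\cdot1_a$ both to $1$ and to $0$.
\end{example}

\section{Limits not from rigged weights}\label{sec:pullbacks}

\subsection{Pullbacks along Cartesian fibrations}

Theorem~\ref{thm:rigged} concerns limits that lift for all diagrams of a given shape. Other limits exist under a hypothesis on the diagram. In \cite[\S5]{Ko}, pullbacks of loose arrows along tight Cartesian fibrations are constructed for left adjoints and for $\infty$-categories with limits, and it is suggested that lalis may lack them. They follow from the axioms.

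Recall that $G\colon B\to C$ is a Cartesian fibration when the canonical fully faithful arrow $B\to C\downarrow G$ has a right adjoint over $C$ \cite[Theorem 5.2.8]{RV22}.

\begin{theorem}\label{thm:pullback}
In an enhanced $\infty$-cosmos $\bA$, let $G\colon B\to C$ be a tight arrow that is a Cartesian fibration in $\Al$, and let $F\colon A\lto C$ be loose. The pullback $A\times_CB$ exists in $\Al$ and is preserved by cosmological functors. Its projection to $A$ is tight.

In particular, this holds in $\Lali(\cL)$, and in $\TAlg$ for every monad on a complete $(\infty,2)$-category.
\end{theorem}

\begin{proof}
The object $C\downarrow G$ is a tight limit. The tight pullback $F\downarrow G=(F\downarrow C)\times_CB$ is also the pullback of $C\downarrow G\to C$ along $F$. By hypothesis, $B$ is a coreflective retract of $C\downarrow G$ over $C$. Pull this coreflection back along $F$ in $\PP(\Al)$. It exhibits the presheaf $A\times_CB$ as a coreflective retract of $F\downarrow G$, so that presheaf is representable by Remark~\ref{rk:representable}.

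The composite of the coreflector with the projection to $A$ is the tight projection $F\downarrow G\to A$. So the projection is tight by (C3). A cosmological functor preserves both comma objects and the adjunction over $C$. It therefore preserves the idempotent comonad on $F\downarrow G$, and with it the splitting.
\end{proof}

\begin{rk}
The projection to $A$ need not reflect tightness, as the case $A=C=1$ shows. The corresponding clause of \cite[Theorem 5.1.1]{Ko} therefore needs a further hypothesis. By Lemma~\ref{lem:cancel}(1), it suffices that every $\Al(X,G)$ be conservative, that is, that $G$ be a discrete Cartesian fibration.
\end{rk}

\end{document}
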